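\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\Gamma}
\newcommand{\q}{\mathfrak q}
\newcommand{\ee}{\mathfrak e}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\den}{den}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Cycle integrals for arbitrary discriminants and levels]{Cycle integrals and mock modular forms for arbitrary discriminants and levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jeon, Kang and Kim wrote the coefficients $b(D,d)$ of a basis of weight $3/2$ mock modular forms as modified traces of a sesqui-harmonic Maass form of weight zero, provided that $D$ is fundamental and $dD$ is not a square. We prove a formula in terms of cycle integrals of the same function for all negative discriminants $d$ and $D$. We extend it to every half-integral weight at least $3/2$ and every Weil representation of odd signature, with no condition on the indices. The function to be integrated depends only on the weight and the order of the discriminant group. The main new tool is a genus character for two arbitrary discriminants, which we build from the Siegel series. We also evaluate the regularized inner products of the shadows.
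\end{abstract}
\maketitle

\section{Introduction}

Many Fourier coefficients of half-integral weight are indexed by two discriminants $d$ and $D$, and can be written as sums over binary quadratic forms of discriminant $dD$. Zagier \cite{Z2} found such a formula, in terms of singular moduli, when $dD<0$. Duke, Imamo\={g}lu and T\'oth \cite{DIT} found one, in terms of cycle integrals of the $j$-function, when $d$ and $D$ are positive. The case of two negative discriminants is due to Jeon, Kang and Kim \cite{JKK2}.

To state their result, write $\tau=x+iy$ and $q=e(\tau)=e^{2\pi i\tau}$. For a discriminant $D<0$, let $f_D=q^D+O(q)$ be the weakly holomorphic form of weight $1/2$ in Kohnen's plus space on $\G_0(4)$. The plus space of weight $3/2$ contains exactly one mock modular form
$$g_D(\tau)=\sum_{d\le0}b(D,d)q^{|d|}$$
with shadow $f_D$ \cite{JKK1}. (Section 2 fixes the convention for the term $d=D$.) We regard $\G_0(N)$ as a subgroup of $\G=PSL_2(\Z)$, and consider the Niebur Poincar\'e series
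$$G_N(\tau,s)=\sum_{M\in\G_\infty\backslash\G_0(N)}\phi_s({\rm Im}\,M\tau)\,e(-{\rm Re}\,M\tau),\qquad \phi_s(y)=2\pi\sqrt y\,I_{s-\frac12}(2\pi y).$$
For integers $k\ge1$ put
$$\hat J_{N,k}(\tau)=\frac{\partial}{\partial s}G_N(\tau,s)\Big|_{s=k}.$$
The function $\hat J=\hat J_{1,1}$ is sesqui-harmonic, with hyperbolic Laplacian $720-j(\tau)$. By \cite[Theorem 1.2]{JKK2}, if $d,D<0$, $D$ is fundamental and $dD$ is not a square, then
\begin{equation}\label{old}
b(D,d)=192\pi H(|d|)H(|D|)-8\sqrt{dD}\,\Tr^*_{d,D}(\hat J).
\end{equation}
Here $H$ is the Hurwitz class number, and the modified trace $\Tr^*_{d,D}$ is defined by changing signs in an unfolded Poincar\'e series.

Alfes-Neumann and Schwagenscheidt \cite{ANS} later constructed a Shintani lift of harmonic Maass forms of positive even weight on congruence subgroups. For fundamental $D$ and all $d$, it gives $b(D,d)$ as a trace of regularized cycle integrals of a form of weight $2$. They remark that other $D$ can be reached through linear combinations of lifts. Square values of $dD$ were also treated by Kalia and Kumar \cite{KK}; see \cite{AD,LZ,Ma} for related traces. All these traces are twisted by the genus character of a fundamental discriminant \cite{GKZ}. We construct a character for which no fundamental discriminant is needed, and obtain a single formula for all indices and all levels.

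In level one the character is easy to describe. If $D=D_0f^2$ with $D_0$ fundamental, and $e=\ord_pf$, define $\lambda_D(p^j)$ by
\begin{equation}\label{lamD}
\sum_{j\ge0}\lambda_D(p^j)X^j=\sum_{0\le j<e}p^jX^{2j}+\frac{p^eX^{2e}}{1-\left(\frac{D_0}{p}\right)X}.
\end{equation}
Let $d,D$ be negative discriminants, and let $\cQ_{dD}$ be the set of integral forms $Q=[a,b,c]$ of discriminant $dD$. Write $Q=\ell Q_0$ with $\ell>0$ and $Q_0$ primitive, and let $r$ be an integer prime to $dD$ that is represented by $Q_0$. Set
\begin{equation}\label{chi1}
\chi_{d,D}(Q)=\left(\frac Dr\right)\prod_{p^j\|\ell}\lambda_{D_p}(p^j),\qquad
D_p=\begin{cases}D&\text{if }\ord_pD\le\ord_pd,\\ d&\text{otherwise.}\end{cases}
\end{equation}
For fundamental $D$ this is the usual genus character. In general it takes values other than $0,\pm1$; for example $\chi_{-12,-16}([4,0,-12])=2$.

Let $S_Q$ be the geodesic $a|\tau|^2+bx+c=0$. Let $\partial_Q$ be the derivative along its hyperbolic unit normal, directed to the side where $a|\tau|^2+bx+c>0$. With $\G_Q$ the stabilizer of $Q$, put
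$$\Tr_{d,D}(\hat J)=\sum_{Q\in\cQ_{dD}/\G}\chi_{d,D}(Q)\int_{\G_Q\backslash S_Q}\partial_Q\hat J\;\frac{|d\tau|}{y}.$$
The idea of integrating a first derivative when both discriminants are negative comes from \cite{DIT2}. When $dD$ is a square the geodesics are infinite. If $d\ne D$, it suffices to cut them off at a common height in the cusp and let this height tend to infinity. The case $d=D$ needs the regularization described in Section 2.

\begin{thm}\label{main1}
For all negative discriminants $d$ and $D$,
$$b(D,d)=192\pi H(|d|)H(|D|)-2\Tr_{d,D}(\hat J).$$
\end{thm}

We now pass to arbitrary level. Let $L$ be a positive definite even lattice of odd rank $2l-1$, with quadratic form $\q(v)=\frac12(v,v)$, dual lattice $L'$ and Weil representation $\rho_L$. Write $|L'/L|=2N$. As recalled in Section 2, forms for these representations account for half-integral weight forms on all congruence subgroups.

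An \emph{index} is a pair $\mu=(m,\beta)$ with $m>0$, $\beta\in L'/L$ and $m+\q(\beta)\in\Z$. We put $-\mu=(m,-\beta)$. To two indices $\mu=(m,\beta)$ and $\nu=(n,\gamma)$ we always attach the discriminants
$$D=(-1)^l4Nm,\qquad d=(-1)^l4Nn,$$
and the $\G_0(N)$-stable set
$$\cQ_{\mu,\nu}=\{[Na,b,c]:\ a,b,c\in\Z,\ b^2-4Nac=dD,\ b\equiv-2N(\beta,\gamma)\bmod 2N\}.$$
For each $b\equiv-2N(\beta,\gamma)\pmod{2N}$,
\begin{equation}\label{Tb}
T_b(v,t_1,t_2)=\q(v+t_1\beta+t_2\gamma)+mt_1^2+\frac b{2N}t_1t_2+nt_2^2
\end{equation}
is an integer valued quadratic form on $L\oplus\Z^2$. Its class does not depend on the representatives of $\beta$ and $\gamma$.

We identify an integer valued form $T$ in $2l+1$ variables with its half-integral matrix, and normalize its Siegel series as
\begin{equation}\label{siegel}
\sum_{a\ge1}\frac{\lambda_T(a)}{a^s}=\zeta(s+l+1)\prod_{j=1}^{l}\zeta(2s+2j)\sum_{R}\frac{e(\tr TR)}{\den(R)^{s+l+1}}.
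\end{equation}
Here $R$ runs over the symmetric matrices with entries in $\Q/\Z$, and $\den(R)$ is the order of the group generated by the columns of $R$.

\begin{thm}\label{main2}
Let $\mu$ and $\nu$ be any two indices.
\begin{enumerate}
\item There is a unique $\G_0(N)$-invariant function $\chi_{\mu,\nu}:\cQ_{\mu,\nu}\to\Q$ such that
$$\chi_{\mu,\nu}([Na,b,c])=\sgn(a)^l\lambda_{T_b}(|a|)\qquad(a\ne0).$$
\item For $a\ge1$, let $W_a=\sum\chi_{\mu,\nu}([Na,b,c])\,e(b/2Na)$, summed over the classes $b\bmod 2Na$ with $[Na,b,c]\in\cQ_{\mu,\nu}$. Then, with $u\bar u\equiv1\pmod a$,
$$\sum_{u\,(a)^*}\ \sum_{v\in L/aL}e\left(\frac{u(\q(v+\beta)+m)-(v+\beta,\gamma)+\bar u(\q(\gamma)+n)}{a}\right)=a^lW_a.$$
\item If $[0,b,0]\in\cQ_{\mu,\nu}$, then
$$\sum_{c\bmod |b|}\chi_{\mu,\nu}([0,b,c])\,e(c/|b|)=\begin{cases}i^l\sqrt{|b|}&\text{if }\nu=\sgn(b)\mu,\\0&\text{otherwise.}\end{cases}$$
\end{enumerate}
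\end{thm}

For rank one and fundamental $D$, identities of type (2) go back to Kohnen \cite{Ko} and Gross, Kohnen and Zagier \cite{GKZ}; see \cite{AKK} for a recent application. Andersen, Anderson and Woodall \cite{AAW} proved one in every odd rank, again starting from a fundamental discriminant. At the bad primes their weights are given by counting solutions of a congruence. What we need in order to pass to cycle integrals is the invariance in (1). Ternary forms like $T_b$ already occur in \cite{GKZ,GK}.

Fix $k\ge1$. Put $\kappa=k+\frac12$, and let $\iota\in\{0,1\}$ satisfy $\iota\equiv k\pmod2$. Define
\begin{equation}\label{trace}
\Tr_{\mu,\nu}(F)=\sum_{Q\in\cQ_{\mu,\nu}/\G_0(N)}\chi_{\mu,\nu}(Q)\int_{\G_0(N)_Q\backslash S_Q}\partial_Q^{\,\iota}F\;\frac{|d\tau|}y
\end{equation}
and
$$C(s)=2^\iota\sqrt\pi\,\frac{\G(\frac{s+\iota}2)}{\G(\frac{s+1-\iota}2)},\qquad A_k=\frac{(\pi/N)^{k-\frac12}}{i^{k+l}\,\G(\kappa)\,C(k)}.$$
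In particular $A_1=i^{-l-1}N^{-1/2}$.

Let $M^!_{2-\kappa}(\rho_L)$ be the space of weakly holomorphic forms of weight $2-\kappa$ for $\rho_L$. For $f$ in this space and an index $\mu$, let $a_f(\mu)$ be the coefficient of $q^{-m}$ in the component $f_\beta$. Let $\Pi f$ be the orthogonal projection of $f$ to the holomorphic forms, for the regularized inner product. If $k\ge2$ then $\Pi f=0$. If $k=1$, the components of $\Pi f$ are combinations of unary theta series.

\begin{thm}\label{main3}
Let $k\ge1$ and $f\in M^!_{2-\kappa}(\rho_L)$. For every index $\nu$ put
$$c_f(\nu)=A_k\sum_\mu\overline{a_f(\mu)}\,(dD)^{\frac{k-1}2}\Tr_{\mu,\nu}(\hat J_{N,k}).$$
Then $\sum_{\nu=(n,\gamma)}c_f(\nu)q^n\ee_\gamma$ is a mock modular form of weight $\kappa$ for $\bar\rho_L$, with shadow $f-\Pi f$.
\end{thm}

For $k\ge2$ this describes all mock modular forms of weight $\kappa$ up to weakly holomorphic forms. For $k=1$ it does so up to forms whose shadow is a theta series, and these produce the class numbers in Theorem \ref{main1}. The function $\hat J_{N,1}$ is annihilated by the square of the Laplacian, and it is sesqui-harmonic when $X_0(N)$ has genus zero. We do not consider weights below $3/2$.

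Finally, we extend the inner product formula \cite[Theorem 1.3]{JKK2}.

\begin{thm}\label{main4}
For $k\ge1$ and all $f,g\in M^!_{2-\kappa}(\rho_L)$,
$$(g,f)^\reg=(\Pi g,\Pi f)+A_k\sum_{\mu,\nu}a_g(\nu)\overline{a_f(\mu)}\,(dD)^{\frac{k-1}2}\Tr_{\mu,\nu}(\hat J_{N,k}).$$
\end{thm}

Section 2 contains the definitions and the regularizations. Theorem \ref{main2} is proved in Section 3. In Section 4 we use it to compute the traces of $G_N(\tau,s)$. Theorems \ref{main3} and \ref{main4} are proved in Section 5, and Theorem \ref{main1} is deduced in Section 6.

\section{Maass forms and regularized traces}

The Weil representation of $Mp_2(\Z)$ acts on the basis $(\ee_\beta)$ of $\mathbb C[L'/L]$ through the standard generators by
$$\rho_L(T)\ee_\beta=e(\q(\beta))\ee_\beta,\qquad \rho_L(S)\ee_\beta=\frac{e(\frac{1-2l}8)}{\sqrt{2N}}\sum_\gamma e(-(\beta,\gamma))\ee_\gamma.$$
We refer to \cite[Chapter 1]{Br} for vector valued forms. The slash operators of weight $\kappa$ for $\bar\rho_L$ and of weight $2-\kappa$ for $\rho_L$ factor through $SL_2(\Z)$. In both cases $-I$ sends $\ee_\beta$ to $\sigma\ee_{-\beta}$, where
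$$\sigma=(-1)^{k+l}.$$
Hence $a_f(-\mu)=\sigma a_f(\mu)$.

Nothing is lost by taking $L$ positive definite. Indeed $\rho_L$ depends only on the discriminant form, and each discriminant form of odd signature comes from such a lattice \cite[Corollary 1.10.2]{Nik}. Moreover, the Weil representation of two hyperbolic planes scaled by $M$ is the permutation representation on $2\times2$ matrices modulo $M$, which contains the regular representation of $SL_2(\Z/M\Z)$. After adding the lattice $(\Z,v^2)$, one sees that every form with the theta multiplier on a congruence subgroup is a linear combination of components of forms for some $\rho_L$.

Let $\xi_\kappa F=2iy^\kappa\overline{\partial F/\partial\bar\tau}$ and $\Delta_\kappa=-\xi_{2-\kappa}\circ\xi_\kappa$. A \emph{harmonic weak Maass form} of weight $\kappa$ for $\bar\rho_L$ is a smooth slash invariant function $\cH$ of at most exponential growth with $\Delta_\kappa\cH=0$. Its Fourier term of exponent $n$ in the component $\gamma$ is
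$$\big(c^+(n,\gamma)+c^-(n,\gamma)w_n(y)\big)q^n,\qquad w_n(y)=\begin{cases}\G(1-\kappa,4\pi|n|y),&n<0,\\ y^{1-\kappa},&n=0,\\E_\kappa(4\pi ny),&n>0,\end{cases}$$
where
$$E_\kappa(t)=\sum_{j\ge0}\frac{t^{j+1-\kappa}}{j!\,(j+1-\kappa)}$$
is a real primitive of $e^tt^{-\kappa}$. The series $\cH^+=\sum c^+(n,\gamma)q^n\ee_\gamma$ is a \emph{mock modular form} with \emph{shadow} $\xi_\kappa\cH$. We use the same convention for scalar valued forms. Using a branch of the incomplete gamma function for $n>0$, as in \cite{JKK2}, only adds a purely imaginary constant to $b(D,D)$. Note that
\begin{equation}\label{xiE}
\xi_\kappa\big(E_\kappa(4\pi ny)q^n\big)=(4\pi n)^{1-\kappa}q^{-n}\qquad(n>0).
\end{equation}

Let $\mathcal F_Y$ be the standard fundamental domain of $\G$ cut off at height $Y$. For $f,g\in M^!_{2-\kappa}(\rho_L)$ we define the Hermitian product
\begin{multline*}
(g,f)^\reg=\lim_{Y\to\infty}\Big(\int_{\mathcal F_Y}\sum_\beta g_\beta\overline{f_\beta}\,y^{-\kappa}dx\,dy\\
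-\sum_\mu a_g(\mu)\overline{a_f(\mu)}(4\pi m)^{\kappa-1}E_\kappa(4\pi mY)\Big),
\end{multline*}
following Bringmann, Diamantis and Ehlen \cite{BDE}. If $f=\xi_\kappa\cH$, Stokes' theorem turns the integral into $\int_0^1\sum_\beta(g_\beta\cH_\beta)(x+iY)\,dx$. By \eqref{xiE}, the terms $w_n$ with $n>0$ cancel the subtracted sum. The terms $w_n$ with $n\le0$ tend to zero. Thus, as in \cite{BDE},
\begin{equation}\label{stokes}
(g,\xi_\kappa\cH)^\reg=\text{the constant term of }\sum_\beta g_\beta\cH^+_\beta.
\end{equation}

It remains to interpret \eqref{trace} when $dD$ is a square. The series $G_N(\tau,s)$ is holomorphic in $s$ for ${\rm Re}\,s>3/4$, by its Fourier expansion \cite{Ni,F} and Weil's bound. In the local coordinate at any cusp, it is a multiple of $y^{1-s}$ plus an exponentially decaying function, locally uniformly in $s$. At the cusp $\infty$ there is the further term $\phi_s(y)e(-x)$.

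An end of $S_Q$ is a vertical ray in such a coordinate. If $\iota=1$, then $\partial_Q$ kills $y^{1-s}$. If $\iota=0$, then $k\ge2$, and $y^{1-s}\,dy/y$ is integrable for $s$ near $[k,\infty)$. So the only divergent contributions are multiples of $\int_Y^\infty\phi_s(y)y^{\iota-1}dy$, or of the same integral with $\partial_s\phi_s$ in the case of $\hat J_{N,k}$.

We regularize these integrals in the manner of \cite{BDE}. Insert a factor $e^{-wy}$ with ${\rm Re}\,w$ large, and continue analytically in $w$ into the upper and the lower half-plane. Then take the mean of the two limits as $w\to0$ along the imaginary axis. We write $\int^\reg$ for the result. Lemma \ref{integrals} below shows that these limits exist, locally uniformly in $s$. Consequently $\Tr_{\mu,\nu}(G_N(\cdot,s))$ is holomorphic near $[k,\infty)$, and its derivative at $s=k$ is $\Tr_{\mu,\nu}(\hat J_{N,k})$.

\section{Proof of Theorem \ref{main2}}

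It follows from \eqref{siegel} that $\lambda_T$ is multiplicative and rational valued. The value $\lambda_T(a)$ depends only on the coefficients of the polynomial $T$ modulo $a$, and it is unchanged by a change of variables that is invertible modulo $a$. In particular $\lambda_T(p^j)$ makes sense for forms over $\Z_p$.

Let $b_p(T,s)$ be the Euler factor at $p$ of $\sum_Re(\tr TR)\den(R)^{-s}$. Put $X=p^{-s}$ and $\gamma_p(X)=(1-X)\prod_{j=1}^l(1-p^{2j}X^2)$. We use three known facts. The first two are Katsurada's functional equation \cite{Ka}, in the form given in \cite[Theorem 4.1]{Ik} and \cite[Section 2]{IK}. The third is due to Kitaoka \cite[Theorem 1]{Ki}. All three hold for every prime, including $p=2$.

\smallskip
(S1) If $T$ is nondegenerate of rank $2l+1$ over $\Z_p$, then $b_p(T,s)/\gamma_p(X)$ is a polynomial. With $e=\ord_p(\frac12\det2T)$, its functional equation reads
$$\lambda_T(p^j)=\eta_p(T)\lambda_T(p^{e-j})\quad(0\le j\le e),\qquad\lambda_T(p^j)=0\quad(j>e).$$
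If $T\cong\langle z_1,\dots,z_{2l+1}\rangle$ over $\Q_p$, the sign is given in terms of Hilbert symbols by
\begin{equation}\label{eta}
\eta_p(T)=(-1,-1)_p^{l(l+1)/2}\,((-1)^l,\det T)_p\prod_{j<j'}(z_j,z_{j'})_p.
\end{equation}

(S2) Let $T'$ be nondegenerate of rank $2l$ over $\Z$. Write $(-1)^l\det2T'=D_0f^2$ with $D_0$ fundamental or $1$. Then
$$b_p(T',s)=\frac{\gamma_p(X)F_p(X)}{1-\left(\frac{D_0}p\right)p^lX},$$
where $F_p$ is a polynomial, and $X^{-\ord_pf}F_p(p^{-l-1/2}X)$ is invariant under $X\mapsto X^{-1}$.

(S3) For $T'$ as in (S2),
$$b_p(T'\oplus0,s)=\frac{(1-X)(1+pX)}{1-p^{2l+2}X^2}\,b_p(T',s-1).$$

\smallskip
Inserting (S2) and (S3) in \eqref{siegel} gives
\begin{equation}\label{degen}
\sum_{a\ge1}\lambda_{T'\oplus0}(a)a^{-s}=L\big(s,(\tfrac{D_0}{\cdot})\big)\prod_pF_p(p^{-l-s}).
\end{equation}

\subsection*{Proof of (1)}
Fix a prime $p$. Let $\cQ_p$ be defined like $\cQ_{\mu,\nu}$, but with $a,b,c\in\Z_p$. The restriction $T_\mu$ of $T_b$ to $t_2=0$ is independent of $b$, is positive definite over $\R$, and has $\det 2T_\mu=|D|$. Completing the square in \eqref{Tb} shows that, for $[Na,b,c]\in\cQ_p$,
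\begin{equation}\label{detT}
T_b\cong T_\mu\oplus\langle-ac/|D|\rangle\ \text{ over }\Q_p,\qquad \tfrac12\det2T_b=-ac.
\end{equation}
Since $(-1)^l\det T_\mu$ is $D$ times a square, \eqref{eta} gives, for $ac\ne0$,
$$\eta_p(T_b)=\epsilon_p\,(D,ac)_p,\qquad \epsilon_p:=\eta_p(T_\mu\oplus\langle-|D|\rangle).$$
The sign $\epsilon_p$ does not depend on $a,b,c$. By Hilbert reciprocity, $\prod_p\epsilon_p$ is the value of \eqref{eta} at the real place for signature $(2l,1)$. This value is $\epsilon:=(-1)^{l(l-1)/2}$.

For $Q=[Na,b,c]\in\cQ_p$, define
\begin{align*}
\chi_p(Q)&=(D,a)_p\,\lambda_{T_b}(p^{\ord_pa})&&\text{if }a\ne0,\\
\chi_p(Q)&=\epsilon_p\,(D,c)_p\,\lambda_{T_b}(p^{\ord_pc})&&\text{if }c\ne0.
\end{align*}
By (S1) the two expressions agree when $ac\ne0$. They therefore define a locally constant function on $\cQ_p^*=\{Q\in\cQ_p:(a,c)\ne(0,0)\}$.

Let $K_p$ be the group of matrices in $SL_2(\Z_p)$ with lower left entry in $N\Z_p$. It is generated by the matrices
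$$\begin{pmatrix}1&z\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\Nz&1\end{pmatrix},\qquad\begin{pmatrix}u&0\\0&u^{-1}\end{pmatrix}\qquad(z\in\Z_p,\ u\in\Z_p^\times).$$
The first fixes $a$ and replaces $b$ by $b+2Naz$. It does not change $T_b$ modulo $a$, so it preserves the first expression for $\chi_p$. The second fixes $c$ and replaces $b$ by $b+2Ncz$, so it preserves the second expression. The third sends $(a,b,c)$ to $(au^2,b,cu^{-2})$ and preserves both.

Now write $M\in K_p$ as a product $M_1\cdots M_r$ of generators. The set $\cQ_p$ is open in the smooth surface $b^2-4Nac=dD$, and the condition $ac\ne0$ defines a dense open subset. Hence the forms $Q$ for which all of $Q\circ M_1\cdots M_j$ $(0\le j\le r)$ satisfy $ac\ne0$ are dense. For these forms $\chi_p(Q\circ M)=\chi_p(Q)$. By local constancy, the same holds whenever $Q$ and $Q\circ M$ lie in $\cQ_p^*$.

On the forms in $\cQ_{\mu,\nu}$ with $(a,c)\ne(0,0)$, put $\chi_{\mu,\nu}=\prod_p\chi_p$. This takes equal values on $\G_0(N)$-equivalent forms. Every orbit contains a form with $a\ne0$, so there is a unique invariant extension to $\cQ_{\mu,\nu}$. Since $\prod_p(D,a)_p=\sgn(a)^l$, we obtain (1). The second expression for $\chi_p$ gives in addition
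\begin{equation}\label{chic}
\chi_{\mu,\nu}([Na,b,c])=\epsilon\,\sgn(c)^l\lambda_{T_b}(|c|)\qquad(c\ne0).
\end{equation}

\subsection*{Proof of (2)}
For any $b\equiv-2N(\beta,\gamma)\pmod{2N}$, the number $\frac12\det2T_b=(dD-b^2)/4N$ is an integer, because $T_b$ has an odd number of variables. By (S1), $\lambda_{T_b}(a)=0$ unless $a$ divides this integer. Let $z=(\beta,\gamma)+b/2N$ be the coefficient of $t_1t_2$ in $T_b$. Then
$$W_a=e\big(-(\beta,\gamma)/a\big)\sum_{z\bmod a}\lambda_{T_b}(a)\,e(z/a).$$
By \eqref{siegel}, $\lambda_{T_b}(a)$ is a linear combination of the numbers $e(\tr T_bR)$ with $\den(R)\mid a$. The coefficients do not depend on $b$, and they equal $a^{-l-1}$ when $\den(R)=a$.

Label the rows and columns belonging to $t_1,t_2$ by $1,2$. The trace $\tr T_bR$ depends on $z$ only through the term $zR_{12}$. So the sum over $z$ keeps only the matrices with $R_{12}=-1/a$, each with a factor $a$.

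For such a matrix, column $1$ has order $a$. Hence $\den(R)=a$, and every column is a multiple of column $1$. Applied to column $2$, this shows that $u=aR_{11}$ is a unit modulo $a$. By symmetry it follows that
$$R=\frac ua\,\mathbf v\,{}^t\mathbf v,\qquad\mathbf v=(v,1,-\bar u),\quad v\in L/aL.$$
Conversely, the pairs $(u,v)$ give distinct matrices of the required kind. For $z=0$ we have
$$uT_b(\mathbf v)\equiv u(\q(v+\beta)+m)-(v,\gamma)+\bar u(\q(\gamma)+n)\pmod a,$$
and (2) follows.

\subsection*{Proof of (3)}
Put $B=|b|=\sqrt{dD}$ and $\pm=\sgn(b)$. Then
$$T_b=\q(v+t_1\beta+t_2\gamma)+(\sqrt m\,t_1\pm\sqrt n\,t_2)^2.$$
Inside $(L\otimes\R)\oplus\R$, consider the lattices
$$L_1=L+\Z(\beta,\sqrt m),\qquad L_2=L+\Z(\gamma,\pm\sqrt n),$$
of determinants $|D|$ and $|d|$. As $\sqrt{m/n}$ is rational, $L_1+L_2$ is a lattice of rank $2l$. If $T'$ is its quadratic form, then $T_b\cong T'\oplus0$ over $\Z$. The determinant $B'=\det2T'$ satisfies $B'\le\min(|D|,|d|)\le B$. Moreover $B'=B$ if and only if $L_1=L_2$, that is, if and only if $\nu=\pm\mu$.

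Let $\mathcal L(s)=\sum\lambda_{T_b}(a)a^{-s}$. Let $l_0\in\{0,1\}$ have the parity of $l$, and put $\G_0^*(s)=\pi^{-s/2}\G(\frac{s+l_0}2)$. By \eqref{degen}, (S2) and the functional equation of the Dirichlet $L$-function,
$$B'^{(1-s)/2}\G_0^*(1-s)\mathcal L(1-s)=B'^{s/2}\G_0^*(s)\mathcal L(s).$$

The function $\psi(c)=\chi_{\mu,\nu}([0,b,c])$ has period $B$ by (1). By \eqref{chic} it has parity $(-1)^l$ and Dirichlet series $\epsilon\mathcal L(s)$. Put $\hat\psi(a)=\sum_{c\bmod B}\psi(c)e(ac/B)$. Hurwitz's functional equation for periodic coefficients says that
$$\epsilon B^{(1-s)/2}\G_0^*(1-s)\mathcal L(1-s)=\frac{B^{s/2}\G_0^*(s)}{i^{l_0}\sqrt B}\sum_{a\ge1}\hat\psi(a)a^{-s}.$$
Comparing the two equations and using $\epsilon i^{l_0}=i^l$, we find
$$\sum_{a\ge1}\hat\psi(a)a^{-s}=i^l\sqrt B\,(B'/B)^{s-\frac12}\mathcal L(s).$$
Letting $s\to+\infty$ gives the stated value of $\hat\psi(1)$. \qed

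\section{Traces of the Niebur Poincar\'e series}

We need two integrals. The first is known from \cite{DIT,DIT2}; we include a proof that covers both parities.

\begin{lem}\label{integrals}
For ${\rm Re}\,s>0$ and $R>0$,
\begin{gather*}
\int_0^\pi(R\partial_R)^\iota\big[\phi_s(R\sin\theta)e(-R\cos\theta)\big]\frac{d\theta}{(\sin\theta)^{1-\iota}}=2\pi C(s)\sqrt R\,J_{s-\frac12}(2\pi R),\\
\int_{(0,\infty)}^\reg\phi_s(y)y^{\iota-1}dy=(2\pi)^{-\iota}C(s)\cos\frac{\pi(s+\iota)}2.
\end{gather*}
The limits defining the second integral are locally uniform in $s$.
\end{lem}

\begin{proof}
Put $\alpha=(s+\iota)/2$. We use the expansion
$$\phi_s(y)=2\sum_{j\ge0}\frac{\pi^{s+\frac12+2j}\,y^{s+2j}}{j!\,\G(s+\frac12+j)}.$$
In the first integral we may replace $e(-R\cos\theta)$ by $\cos(2\pi R\cos\theta)$. By the beta integral, the coefficient of $R^{s+2r}$ is
$$\frac{2\pi^{s+1+2r}(s+2r)^\iota}{\G(\alpha+r+\frac12)}\sum_{j=0}^r\frac{(-1)^{r-j}\,\G(\alpha+j)}{j!\,(r-j)!\,\G(s+\frac12+j)}.$$
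By the Chu--Vandermonde identity, the sum equals
$$\frac{(-1)^r\,\G(\alpha)\,(s+\frac12-\alpha)_r}{r!\,\G(s+\frac12+r)}.$$
For both values of $\iota$ we have
$$\frac{(s+2r)^\iota(s+\frac12-\alpha)_r}{\G(\alpha+r+\frac12)}=\frac{2^\iota}{\G(\frac{s+1-\iota}2)}.$$
The first formula now follows from the power series of $J_{s-1/2}$.

For the second formula, termwise integration with $w>2\pi$ gives
$$\int_0^\infty\phi_s(y)y^{\iota-1}e^{-wy}dy=\frac{2\pi^{s+\frac12}\G(2\alpha)}{\G(s+\frac12)}\,w^{-2\alpha}\,{}_2F_1\Big(\alpha,\alpha+\tfrac12;s+\tfrac12;\frac{4\pi^2}{w^2}\Big).$$
As $z\to-\infty$ we have, locally uniformly in $s$ \cite[15.3.7]{AS},
$$(-z)^\alpha\,{}_2F_1(\alpha,\alpha+\tfrac12;s+\tfrac12;z)\to\frac{\sqrt\pi\,\G(s+\frac12)}{\G(\alpha+\frac12)\G(s+\frac12-\alpha)}.$$
By the duplication formula, the limits as $w\to\pm i0$ are $e^{\mp\pi i\alpha}(2\pi)^{-\iota}C(s)$. Their mean is as stated.
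\end{proof}

With $W_a$ as in Theorem \ref{main2} and $\delta_{\mu,\nu}$ the Kronecker delta, put $\delta(\mu,\nu)=\delta_{\mu,\nu}+\sigma\delta_{\mu,-\nu}$ and
$$Z_{\mu,\nu}(s)=\frac{2\pi}{i^{k+l}\sqrt{2N}}\sum_{a\ge1}\frac{W_a+\sigma\overline{W_a}}{\sqrt a}\,J_{s-\frac12}\Big(\frac{4\pi\sqrt{mn}}a\Big).$$
The function $\chi_{\mu,\nu}$ is bounded, since $\cQ_{\mu,\nu}/\G_0(N)$ is finite. For fixed $\mu,\nu$ the sum $W_a$ has $O(a^\varepsilon)$ terms. So the series converges absolutely for ${\rm Re}\,s>1$.

\begin{prop}\label{unfold}
For all indices $\mu,\nu$ and ${\rm Re}\,s>1$,
$$\Tr_{\mu,\nu}(G_N(\cdot,s))=i^{k+l}(dD)^{\frac14}C(s)\Big(Z_{\mu,\nu}(s)+\delta(\mu,\nu)\cos\frac{\pi(s-k)}2\Big).$$
In particular $Z_{\mu,\nu}$ is holomorphic near $[k,\infty)$, also when $k=1$.
\end{prop}

\begin{proof}
Take $Y>\max(1,\sqrt{dD}/2N)$, so that only the vertical geodesics $S_Q$ reach the height $Y$. Replacing $\phi_s(y)$ by $0$ for $y>Y$ in the series $G_N$ removes exactly the terms whose integrals are regularized. Since $\chi_{\mu,\nu}$ is invariant, we may unfold the remaining series. Adding back the regularized terms, we obtain
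$$\Tr_{\mu,\nu}(G_N(\cdot,s))=\sum_{Q\in\cQ_{\mu,\nu}/\G_\infty}\chi_{\mu,\nu}(Q)\int_{S_Q}^\reg\partial_Q^{\,\iota}\big(\phi_s(y)e(-x)\big)\frac{|d\tau|}y.$$
The unfolding is justified by absolute convergence. Indeed the integrand is $O(y^{{\rm Re}\,s})$ for $y\le Y$, so the forms $[Na,b,c]$ with a given $a\ne0$ contribute $O(|a|^{\varepsilon-{\rm Re}\,s})$.

If $a\ne0$, then $S_Q$ is the semicircle with center $-b/2Na$ and radius
$$R=\frac{\sqrt{dD}}{2N|a|}=\frac{2\sqrt{mn}}{|a|}.$$
Its normal points outward exactly when $a>0$. By Lemma \ref{integrals} the integral is
$$\sgn(a)^\iota\,e(b/2Na)\,2\pi C(s)\sqrt R\,J_{s-\frac12}(2\pi R).$$
For $a>0$, summing $\chi_{\mu,\nu}(Q)\sgn(a)^\iota e(b/2Na)$ over $b$ gives $W_a$. The same sum for $-a$ is $(-1)^{l+\iota}\overline{W_a}=\sigma\overline{W_a}$. This accounts for the term $Z_{\mu,\nu}(s)$.

If $a=0$, then $b=\pm\sqrt{dD}$ and $c$ runs modulo $|b|$. The geodesic is the line $x=-c/b$, and $\partial_Q=\sgn(b)\,y\,\partial_x$. The integral is therefore
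$$e(c/b)\,(-i\sgn b)^\iota\,C(s)\cos\frac{\pi(s+\iota)}2=e(c/b)\,\sgn(b)^k\,i^kC(s)\cos\frac{\pi(s-k)}2.$$
If $\nu=\pm\mu$, then $b=\pm4Nm$ does satisfy the congruence defining $\cQ_{\mu,\nu}$. By Theorem \ref{main2}(3) and \eqref{chic}, the sum of $\chi_{\mu,\nu}([0,b,c])\,e(c/b)\sgn(b)^k$ over $b$ and $c$ is thus $i^l(dD)^{1/4}\delta(\mu,\nu)$. This gives the remaining term.
\end{proof}

The last step also shows that the divergent terms cancel unless $\nu=\pm\mu$. This justifies the description by truncation in the introduction.

\section{Proofs of Theorems \ref{main3} and \ref{main4}}

As in \cite{JKK1,JKK2}, we differentiate a Poincar\'e series at a point where it vanishes. Put $h=(s-k)/2$. With Kummer's functions ${}_1F_1$ and $U$, let
$$\M_s(t)=\frac{\G(\kappa+h)}{\G(\kappa+2h)}\,t^h\,{}_1F_1(h;\kappa+2h;t),\qquad\W_s(t)=t^h\,U(h,\kappa+2h,t).$$
Both are equal to $1$ at $s=k$. Since $\kappa\in\frac12+\Z$, the connection formula \cite[13.1.3]{AS} and the reflection formula give
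$$\W_s(t)=\frac{\cos\pi h}{\cos2\pi h}\M_s(t)+\frac{\G(\kappa+2h-1)}{\G(h)}\,t^{1-\kappa-h}\,{}_1F_1(1-\kappa-h;2-\kappa-2h;t).$$
As $t^{1-\kappa}{}_1F_1(1-\kappa;2-\kappa;t)=(1-\kappa)E_\kappa(t)$, it follows that
\begin{equation}\label{MW}
\M_s(t)-\W_s(t)=h\,\G(\kappa)E_\kappa(t)+O(h^2).
\end{equation}

For ${\rm Re}\,s>3/2$, consider the Poincar\'e series for $\bar\rho_L$
$$P_\mu(\tau,s)=\sum_{M\in\langle T\rangle\backslash SL_2(\Z)}\big(\M_s(4\pi my)q^m\ee_\beta\big)\big|_\kappa M.$$
It is an eigenfunction of $\Delta_\kappa$ with eigenvalue $\Lambda(s)=h(1-\kappa-h)$. We claim that its Fourier term of index $\nu$ is
\begin{equation}\label{fourier}
\Big(\delta(\mu,\nu)\M_s(4\pi ny)+\Big(\frac nm\Big)^{\frac{\kappa-1}2}Z_{\mu,\nu}(s)\W_s(4\pi ny)\Big)q^n\ee_\gamma.
\end{equation}

The matrices $\pm I$ give the first summand. The matrices with lower left entry $a>0$ give a Kloosterman sum for $\rho_L$, multiplied by the standard integral (see \cite{F,JKK1})
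\begin{multline*}
\int_\R(a\tau)^{-\kappa}\M_s\Big(\frac{4\pi my}{a^2|\tau|^2}\Big)e\Big(-\frac m{a^2\tau}-n\tau\Big)dx\\
=\frac{2\pi}a\,e\Big(-\frac\kappa4\Big)\Big(\frac nm\Big)^{\frac{\kappa-1}2}J_{s-\frac12}\Big(\frac{4\pi\sqrt{mn}}a\Big)\W_s(4\pi ny).
\end{multline*}
For $M=\left(\begin{smallmatrix}u&*\\a&u'\end{smallmatrix}\right)$, lifted with the principal square root, Shintani's formula \cite[Proposition 1.6]{Sh} says that the $\ee_\gamma$-component of $\bar\rho_L(M)^{-1}\ee_\beta$ is
$$\frac{e(\frac{1-2l}8)}{a^{l-\frac12}\sqrt{2N}}\sum_{v\in L/aL}e\Big(\frac{u\q(v+\beta)-(v+\beta,\gamma)+u'\q(\gamma)}a\Big).$$
The Kloosterman sum is obtained by multiplying this by $e((mu+nu')/a)$ and summing over the units $u$ modulo $a$. By Theorem \ref{main2}(2), it equals $e(\frac{1-2l}8)\sqrt{a/2N}\,W_a$. The matrices with lower left entry $-a$ give $\sigma$ times the same expression for $(-\mu,\nu)$. The substitution $(u,v)\mapsto(-u,-v)$ in Theorem \ref{main2}(2) shows that this replaces $W_a$ by $\overline{W_a}$. Since $e(-\frac\kappa4)e(\frac{1-2l}8)=i^{-k-l}$, we get \eqref{fourier}.

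Now let $f\in M^!_{2-\kappa}(\rho_L)$, and set
$$P_f(\tau,s)=\frac12\sum_\mu\overline{a_f(\mu)}(4\pi m)^{\kappa-1}P_\mu(\tau,s).$$

\begin{lem}\label{vanish}
The function $P_f(\tau,s)$ continues holomorphically in $s$ to a neighbourhood of $[k,\infty)$, and $P_f(\tau,k)=0$. Apart from the finitely many Fourier terms with $a_f(\nu)\ne0$, the function $\partial_sP_f(\tau,s)|_{s=k}$ is square integrable at the cusp.
\end{lem}

\begin{proof}
On square integrable forms of weight $\kappa$ for $\bar\rho_L$, the operator $\Delta_\kappa$ is essentially self-adjoint and non-negative. Its kernel is the space $S_\kappa$ of cusp forms, and its spectrum below $(\kappa-1)^2/4$ is discrete \cite{Ro,F}. Hence the resolvent on $S_\kappa^\perp$ is holomorphic near $(-\infty,0]$.

Fix $t_0$ larger than $4\pi m$ for all $\mu$ with $a_f(\mu)\ne0$. For a smooth function $\varphi$ that vanishes on $(0,t_0]$, let $\Phi[\varphi]$ be the smooth slash invariant function given on the fundamental domain by
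$$\sum_\mu\overline{a_f(\mu)}(4\pi m)^{\kappa-1}\varphi(4\pi my)q^m\ee_\beta.$$
Suppose that $\varphi$ is bounded, and let $F=\sum c_F(\mu)q^m\ee_\beta\in S_\kappa$. Then
$$(F,\Phi[\varphi])=\sum_\mu a_f(\mu)c_F(\mu)\int_0^\infty\overline{\varphi(t)}e^{-t}t^{\kappa-2}dt=0,$$
because the sum is the constant term of $\sum_\beta f_\beta F_\beta$, a weakly holomorphic form of weight $2$ on $\G$. Thus $\Phi[\varphi]\in S_\kappa^\perp$.

Choose a smooth $\psi$ that vanishes on $(0,t_0]$ and equals $1$ on $[t_0+1,\infty)$. Since $\Delta_\kappa$ commutes with dilations of $\tau$, we have
$$(\Delta_\kappa-\Lambda(s))\Phi[\psi\M_s]=\Phi[\varphi_s],$$
where $\varphi_s$ is supported in $[t_0,t_0+1]$ and is holomorphic in $s$. For real $s>\max(k,3/2)$ we have $\Lambda(s)<0$, and $P_f-\Phi[\psi\M_s]$ is square integrable by comparison with an Eisenstein series. Therefore
$$P_f(\cdot,s)=\Phi[\psi\M_s]-(\Delta_\kappa-\Lambda(s))^{-1}\Phi[\varphi_s].$$
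As $\Phi[\varphi_s]\in S_\kappa^\perp$, the last term is a holomorphic $L^2$-valued function near $[k,\infty)$. By elliptic regularity it is also holomorphic with values in smooth functions. This proves the first and the last assertion. At $s=k$ the right side is $\Phi[\psi]-\Delta_\kappa^{-1}\Delta_\kappa\Phi[\psi]$, which is zero because $\Phi[\psi]\in S_\kappa^\perp$.
\end{proof}

Define
$$\cH_f(\tau)=\frac2{\G(\kappa)}\,\frac\partial{\partial s}P_f(\tau,s)\Big|_{s=k}.$$
Both $\Lambda(k)$ and $P_f(\tau,k)$ vanish, so $\Delta_\kappa\cH_f=0$. By Lemma \ref{vanish}, $\cH_f$ is a harmonic weak Maass form. It has $c^+(n,\gamma)=0$ for $n\le0$, since such terms $q^n$ are not square integrable in weight $\kappa\ge3/2$.

By \eqref{fourier} and analytic continuation, the coefficient of $q^n\ee_\gamma$ in $P_f$ for an index $\nu$ is
$$(4\pi n)^{\kappa-1}\overline{a_f(\nu)}\,(\M_s-\W_s)(4\pi ny)+B_\nu(s)\W_s(4\pi ny),$$
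where
$$B_\nu(s)=\frac12\sum_\mu\overline{a_f(\mu)}(4\pi\sqrt{mn})^{\kappa-1}\big(Z_{\mu,\nu}(s)+\delta(\mu,\nu)\big).$$
Lemma \ref{vanish} gives $B_\nu(k)=0$. By \eqref{MW}, the corresponding coefficient of $\cH_f$ is then
\begin{equation}\label{Hcoef}
(4\pi n)^{\kappa-1}\overline{a_f(\nu)}E_\kappa(4\pi ny)+\frac{2B_\nu'(k)}{\G(\kappa)}.
\end{equation}
On the other hand $4\pi\sqrt{mn}=\pi\sqrt{dD}/N$, so Proposition \ref{unfold} gives
$$2i^{k+l}C(s)B_\nu(s)=\Big(\frac\pi N\Big)^{k-\frac12}\sum_\mu\overline{a_f(\mu)}(dD)^{\frac{k-1}2}\Tr_{\mu,\nu}(G_N(\cdot,s))+O\big((s-k)^2\big).$$
Differentiating at $s=k$ yields $2B_\nu'(k)/\G(\kappa)=c_f(\nu)$. Thus $\cH_f^+=\sum_\nu c_f(\nu)q^n\ee_\gamma$.

By \eqref{Hcoef} and \eqref{xiE}, the shadow $\xi_\kappa\cH_f$ has the same terms of negative exponent as $f$. So $f-\xi_\kappa\cH_f$ is holomorphic at the cusp. By \eqref{stokes},
\begin{equation}\label{pair}
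(g,\xi_\kappa\cH_f)^\reg=\sum_\nu a_g(\nu)c_f(\nu)\qquad(g\in M^!_{2-\kappa}(\rho_L)).
\end{equation}
The right side vanishes when $g$ is holomorphic at the cusp. Hence $\xi_\kappa\cH_f=f-\Pi f$, which proves Theorem \ref{main3}. Since $(g,\Pi f)^\reg=(\Pi g,\Pi f)$, Theorem \ref{main4} follows from \eqref{pair}. \qed

\section{Proof of Theorem \ref{main1}}

Take $L=\Z$ with $\q(v)=v^2$, and $k=1$. Then $N=l=1$ and $A_1=-1$. The indices are $\mu=(|D|/4,D/2)$ and $\nu=(|d|/4,d/2)$ for negative discriminants $D$ and $d$, and $\cQ_{\mu,\nu}=\cQ_{dD}$.

\begin{lem}\label{closed}
We have $\chi_{\mu,\nu}=\chi_{d,D}$. If $D$ is fundamental, this is the genus character $\chi_D$ of \cite{GKZ}.
\end{lem}

\begin{proof}
For a primitive binary form $T'$ of discriminant $D=D_0f^2$, with $e=\ord_pf$, Kaufhold's formula \cite{Kau} reads
$$F_p(X)=\sum_{j=0}^e(p^3X^2)^j-\Big(\frac{D_0}p\Big)pX\sum_{j=0}^{e-1}(p^3X^2)^j.$$
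By \eqref{degen} and \eqref{lamD}, it gives $\lambda_{T'\oplus0}(p^j)=\lambda_D(p^j)$.

In \eqref{chi1} we may remove a square factor from $r$ and assume that $r$ is represented primitively. By invariance we may then take $Q=[a,b,c]$ with $a=\ell r$. Since $(\frac Dr)=\sgn(r)(\frac D{|r|})$, it is enough to show that $\lambda_{T_b}(p^j)=\lambda_{D_p}(p^j)$ whenever $p^j\|a$ and $j\ge1$. Here
$$T_b=(v+t_1\beta+t_2\gamma)^2+\tfrac14(-Dt_1^2+2bt_1t_2-dt_2^2).$$
Interchanging $t_1$ and $t_2$ if necessary, we assume $\ord_pD\le\ord_pd$. It suffices to show that $T_b\equiv T_\mu\oplus0\pmod{p^j}$ after a change of variables over $\Z_p$.

If $p\nmid D$, then $T_\mu$ is unimodular and splits off. By \eqref{detT}, the complement is divisible by $p^j$.

If $p\mid D$, then $p\mid d$ and $p\nmid r$, so $p^j$ divides $a$, $b$ and $c$. Also $\beta,\gamma\in\Z_p$, so these can be absorbed in $v$. There are three cases.
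\begin{itemize}
\item If $\ord_pD\le j$, then $b/D\in\Z_p$. The binary part of $T_b$ equals $-\frac D4(t_1-\frac bDt_2)^2+\frac{ac}Dt_2^2$, and $p^j\mid ac/D$.
\item If $\ord_pD>j$ and $p$ is odd, the terms containing $t_2$ already vanish modulo $p^j$.
\item If $\ord_pD>j$ and $p=2$, then $b^2=dD+4ac$ gives $2^{j+1}\mid b$, so the mixed term vanishes modulo $2^j$. So does $\frac d4t_2^2$, unless $\ord_2d=\ord_2D=j+1$. In that case $\frac D4t_1^2+\frac d4t_2^2\equiv\frac D4(t_1+t_2)^2\pmod{2^j}$.
\end{itemize}
This proves the first assertion.

Let $D$ be fundamental. If $(\ell,D)=1$, then \eqref{chi1} equals $(\frac D{\ell r})=\chi_D(Q)$. If $p^j\|\ell$ with $j\ge1$ and $p\mid D$, we must check that $\lambda_{D_p}(p^j)=0$. This is clear if $D_p=D$. Otherwise $\ord_pd<\ord_pD$. As $dD/p^{2j}$ is a discriminant, this forces $p=2$, $\ord_2d=2$, $\ord_2D=3$ and $j=1$. Then $\lambda_d(2)=0$.
\end{proof}

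The map $F\mapsto F^\flat(\tau)=\sum_\beta F_\beta(4\tau)$ identifies our vector valued forms with forms in the plus space \cite[\S5]{EZ}. It satisfies $\xi_{3/2}(F^\flat)=\frac12(\xi_{3/2}F)^\flat$. Let $F_D$ correspond to $f_D$, and let $\Theta$ correspond to $\theta=\sum_{n\in\Z}q^{n^2}$, which spans the holomorphic forms of weight $1/2$.

Zagier's Eisenstein series $E$ of weight $3/2$ \cite{Z1} has holomorphic part $\sum_{n\ge0}H(n)q^n$, where $H(0)=-\frac1{12}$, and shadow $-\theta/16\pi$. So \eqref{stokes} gives
$$(F_D,\Theta)^\reg=-8\pi H(|D|),\qquad(\Theta,\Theta)=\frac{2\pi}3,\qquad\Pi F_D=-12H(|D|)\Theta.$$
By Theorem \ref{main3}, the shadow of $2\cH_{F_D}^\flat$ is $f_D+12H(|D|)\theta$. Hence
$$2\cH_{F_D}^\flat+192\pi H(|D|)E$$
has shadow $f_D$, and its holomorphic part has no negative powers of $q$. That holomorphic part is therefore $g_D$. By Theorem \ref{main3} and Lemma \ref{closed}, its coefficient of $q^{|d|}$ is
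$$192\pi H(|d|)H(|D|)-2\Tr_{d,D}(\hat J).$$
This proves Theorem \ref{main1}. \qed

\medskip
Comparison with \eqref{old} shows that the modified trace, in the range of that formula, equals $\Tr_{d,D}(\hat J)/(4\sqrt{dD})$. Also, the inner product on $\G_0(4)$ used in \cite{JKK2} is three times that of the corresponding vector valued forms. In that normalization, Theorem \ref{main4} gives
$$(f_d,f_D)^\reg=288\pi H(|d|)H(|D|)-3\Tr_{d,D}(\hat J)$$
for all negative discriminants $d$ and $D$, including $d=D$.

\end{document}
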